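\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\b{\beta}\def\s{\sigma}
\def\bx{{\bf x}}\def\bp{{\bf p}}\def\bF{{\bf F}}
\def\cV{{\cal V}}\def\cN{{\cal N}}
\def\sn{\mathop{\rm sn}\nolimits}
\def\arx#1{{\tt arXiv:#1}}

\begin{document}
\title{The existence of time on Snyder spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a relativistic particle in a scalar potential on Snyder
spacetime admits a time variable, in any dimension and for either sign of the
deformation parameter. Contrary to an earlier conclusion, a single time variable
serves for all static potentials. It gives a global gauge, whose Dirac brackets
are exactly the nonrelativistic Snyder brackets, and we use it to solve the motion
in any central potential. More generally, let the force take values in a subspace
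$W$ of spacetime. If the metric is semidefinite on $W$, one time variable serves
for all potentials. If it is indefinite, a generic localized potential, however
weak, has a closed orbit in phase space and admits no time variable at all. We
also find the sharp threshold at which closed orbits appear.
\end{abstract}

\section{Introduction}
Noncommutative geometry is one of the main proposals for describing spacetime at
distances where quantum gravity matters. Its oldest model, due to Snyder
\cite{Sn}, introduces a scale $\b$ without breaking Lorentz invariance. The
price is that the time coordinate does not commute with the spatial ones, so that
even in the classical limit it is not clear which quantity should be called time.

The difficulty is absent from the nonrelativistic model, where time is an external
parameter. There the oscillator has been solved \cite{Mi1}, and spherically
symmetric systems have been reduced to ordinary mechanics by means of an auxiliary
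time \cite{IMM}. In the relativistic model time is defined by a gauge condition, in
the sense of Dirac's theory of constraints. The problem was studied by Mignemi
\cite{Mi}, who solved the oscillator in 1+1 dimensions in the gauge
$t=\sqrt{1+\b(m+V)^2}\,x^0$. The resulting Dirac brackets contain the potential
$V$, and he concluded that a consistent time variable has to depend on the
dynamics. Later work on planetary orbits \cite{MS} avoided fixing the gauge, and
recent studies have concentrated on Darboux coordinates and free motion \cite{KL}.
In a different direction, Stern and Lu \cite{LS} gave up the covariant algebra, and
obtained its spatial part from a special gauge fixing of an undeformed particle.

In this paper we take up the question of \cite{Mi} in every dimension, for static
and for time-dependent potentials. For static potentials we show that the
conclusion of \cite{Mi} does not hold. One function is a time variable for all of
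them, and its Dirac brackets do not contain $V$. It depends only on the rest frame
of the potential, and this dependence cannot be removed.

For general potentials we find a dichotomy. Consider all potentials whose gradient
lies in a given linear subspace $W$. If the Minkowski metric is semidefinite on
$W$, they have a common time variable. If it is indefinite, an open and dense set
of those that vanish at infinity have a closed orbit, and hence no time variable,
not even one adapted to the dynamics. There is therefore no $W$ for which time
always exists but must be chosen according to the potential. Finally, we show that
the condition under which the gauge of \cite{Mi} is admissible marks exactly the
onset of closed orbits.

Obstructions to a global time are familiar in cosmological models \cite{Ha}.
Causal loops made of several interaction vertices have also been discussed in
theories with curved momentum space \cite{Ch}. The loops found here are of another
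kind, being smooth orbits of a single particle of positive energy.

\section{Time variables}
We work in $d+1$ dimensions, $d\ge1$, with signature $(+,-,\dots,-)$. Boldface
denotes the spatial part of a contravariant vector, and products of boldface
vectors are Euclidean. The Snyder brackets are
\be\label{PB}
\{x^\mu,p^\nu\}=\eta^{\mu\nu}+\b p^\mu p^\nu,\qquad
\{x^\mu,x^\nu\}=\b J^{\mu\nu},\qquad\{p^\mu,p^\nu\}=0,
\ee
where $J^{\mu\nu}=x^\mu p^\nu-x^\nu p^\mu$ generates the Lorentz transformations
and $\b\ne0$. The phase space $\Gamma$ is the region where $p$ is future timelike
and $1+\b p^2>0$. We put $S=\sqrt{1+\b p^2}$.

As in \cite{Mi}, the potential enters through the constraint
\be
\chi=\tfrac12\left(p^2-M^2\right)=0,\qquad M=m+V(x).
\ee
Potentials are always smooth and satisfy $M>0$ and $1+\b M^2>0$, and the same
inequalities hold for $m$. The constraint surface $\Sigma$ is then parametrized by
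$(x,\bp)\in\mathbb R^{2d+1}$. With $F^\mu=M\partial^\mu M$ and
$\dot f=df/d\tau=\{f,\chi\}$, the equations of motion are
\be\label{eom}
\dot x=Np-\b(p\cdot F)\,x,\qquad\dot p=F+\b(p\cdot F)\,p,\qquad
N=S^2+\b\,x\cdot F.
\ee

A smooth function $t$ on phase space is a {\it time variable} for $V$ if
$\dot t\ne0$ everywhere on $\Sigma$. This is Dirac's condition for $t$ to define a
gauge. A time variable is strictly monotonic along the orbits, so a single closed
orbit rules out all of them.

We shall use the known Darboux coordinates $X=Sx$, $P=p/S$ (see e.g.\ \cite{KL}),
which satisfy $1-\b P^2=S^{-2}$, and the function $D=x\cdot p=X\cdot P$. From
(\ref{eom}) one has $\dot S=\b S\,p\cdot F$, and then
\be\label{XP}
\dot X=S^2NP,\qquad\dot P=F/S,\qquad\b\dot D=S^2(N-1).
\ee
The factor $N$, which has no definite sign, cancels in the combination
\be\label{y}
y=X-\b DP,\qquad\dot y=Sp-\frac{\b D}{S}\,F.
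\ee
These identities hold on all of $\Gamma$ and for any $F$. Their terms linear in $F$
give the first two of the brackets
\be\label{yb}
\{P^\mu,x^\nu\}=-\frac{\eta^{\mu\nu}}{S},\qquad
\{y^\mu,x^\nu\}=\frac{\b D}{S}\,\eta^{\mu\nu},\qquad
\{y^\mu,p^\nu\}=S\eta^{\mu\nu},
\ee
and the third follows from $\{D,p^\nu\}=S^2p^\nu$.

Given a linear subspace $W$, let $\cV(W)$ be the set of potentials whose gradient
lies everywhere in $W$. The metric can be semidefinite on $W$ in two ways.

The first is that $W$ contains no timelike vector. Then $W$ is orthogonal to a
future-directed vector $n$, which is timelike or null. Since $n\cdot F=0$, eq.\
(\ref{y}) gives $n\cdot\dot y=S\,n\cdot p>0$. This covers the static potentials and
those that are constant along a null direction, such as plane waves.

The second is that $W$ is the line spanned by a future timelike vector $n$. Then
$F$ is proportional to $n$, the terms containing $F$ cancel in $n\cdot\dot x$, and
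$n\cdot\dot x=S^2n\cdot p>0$. We have obtained the first half of the dichotomy.

\medskip\noindent
{\bf Result 1.} {\it If the metric is semidefinite on $W$, one function, $n\cdot y$
or $n\cdot x$ respectively, is a time variable for all potentials in $\cV(W)$.}
\medskip

The choices $n\cdot y$ are the analogues of Dirac's instant and front forms
\cite{Di}. There is also a point form. For every potential the function
$Q=X^2-\b D^2$ obeys $\dot Q=2S^2D$, and so it can be used as time in the region
$D>0$, $Q>0$. An orbit cannot leave this region in the future, because $Q$
increases there, and $D=0$ with $Q>0$ would make the timelike vectors $X$ and $P$
orthogonal. However, this region is only a part of phase space.

\section{Static potentials}
Let $V=V(\bx)$. By (\ref{XP}) the energy $K=p^0/S$ of \cite{Mi,MS} is conserved.
It satisfies
\be\label{SK}
S^2(1-\b K^2)=1-\b\bp^2.
\ee
Let $\Gamma_0$ be the invariant region $\b K^2<1$, or equivalently $\b\bp^2<1$.
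For $\b<0$ it is all of $\Gamma$. For $\b>0$ it corresponds to the range of momenta
of the nonrelativistic model, and it contains the solutions of \cite{Mi}. The
function $y^0$ is a time variable on all of $\Gamma$. On $\Gamma_0$ it is
convenient to normalize it as
\be\label{T}
T=\frac{y^0}{1-\b K^2}
=\sqrt{1+\b p^2}\left(x^0+\frac{\b\,p^0\,\bx\cdot\bp}{1-\b\bp^2}\right).
\ee
The expression in parentheses has the form of the gauge condition imposed in
\cite{LS} on a free particle with canonical brackets. Here it appears inside the
covariant algebra (\ref{PB}), and for an arbitrary interaction.

From (\ref{yb}), both $y^0$ and $K$ commute with $\bx$ and $\bp$, while
$\{y^0,K\}=S\,\partial K/\partial p^0=1-\b K^2$. Hence
\be\label{split}
\{T,K\}=1,\qquad\{T,x^i\}=\{T,p^i\}=\{K,x^i\}=\{K,p^i\}=0.
\ee
Moreover $(T,K,\bx,\bp)$ are global coordinates on $\Gamma_0$, with range $|\bp|<K$,
$\b K^2<1$. Indeed, (\ref{SK}) determines $S$, then $p^0=KS$ and
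$p^2=(K^2-\bp^2)/(1-\b K^2)$, and (\ref{T}) determines $x^0$. Thus the relativistic
Snyder algebra splits into a canonical pair and the nonrelativistic Snyder algebra.

In these coordinates the constraint reads
\be\label{h}
2\chi=\frac{1+\b M^2}{1-\b K^2}\,(K^2-h^2),\qquad
h=\sqrt{\frac{\bp^2+M^2}{1+\b M^2}}.
\ee
Every correction term in the Dirac bracket of the gauge $T=t$ contains a bracket
with $T$, and so it vanishes for functions of $\bx$ and $\bp$. The reduced theory is
therefore
\be\label{red}
\{x^i,p^j\}^*=-\delta^{ij}+\b p^ip^j,\qquad\{x^i,x^j\}^*=\b J^{ij},\qquad
\{p^i,p^j\}^*=0,
\ee
with evolution $df/dT=\{h,f\}^*$. The potential appears only in the Hamiltonian.

The gauge is also global, in the sense that $T$ takes every real value on every
orbit. To see this, let $r=|\bx|$ and $L=|\bx\wedge\bp|$. From (\ref{eom}) the
derivative of $\bx\wedge\bp$ is $\bx\wedge\bF$, and one finds that $R=r^2-\b L^2$
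obeys $\dot R=2S^2\,\bx\cdot\bp$. Since
\be\label{Tdot}
\dot T=\frac{S^2K}{1-\b K^2}
\ee
and $|\bp|<K$, we have
$$|dR/dT|\le2(1-\b K^2)\,r,\qquad R\ge\min(1,1-\b K^2)\,r^2.$$
Hence $r$ grows at most linearly in $|T|$, while $\bp$ stays in a compact subset of
the region $\b\bp^2<1$. The reduced flow is therefore complete.

We next ask how much freedom there is in the choice (\ref{T}). Suppose that $t$ is
a time variable on $\Gamma_0$ for all static potentials. Through any point of
$\Gamma_0$ pass the constraint surfaces of static potentials with arbitrary $\bF$ at
that point. Now $\dot t=\frac12\{t,p^2\}-F_i\{t,x^i\}$ is an affine function of
$\bF$, and it never vanishes. This forces
\be\label{comm}
\{t,x^i\}=0.
\ee
If $t$ is invariant under spatial translations, also $\{t,p^i\}=0$. The matrix of
the brackets of $\bx$ and $\bp$ has determinant $(1-\b\bp^2)^2\ne0$, so $t$ depends
only on $T$ and $K$. If finally $\{t,K\}=1$, then $t=T+f(K)$.

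The variable $T$ still refers to the frame in which $V$ is static. Suppose that a
function $t$ on $\Gamma$ were a time variable for the static potentials of two
frames in relative motion. Their spatial directions span spacetime, so the argument
leading to (\ref{comm}) gives $\{t,x^\mu\}=0$ for all $\mu$. By the Jacobi identity
$t$ then commutes with $J^{\mu\nu}$. Take a point with $p^2=m^2$, $x\cdot p=0$ and
$x\ne0$, so that $x^2<0$. There $t$ is stationary along the two vectors
$$(\delta x,\delta p)=(\b x^2p,\;x),\qquad(\delta x,\delta p)=(-x^2p,\;p^2x).$$
The first is the part of (\ref{eom}) linear in $F$, taken at $F=x$. The second is a
boost in the plane of $x$ and $p$. Subtracting the second from $p^2$ times the
first gives $x^2(S^2p,0)$, a nonzero multiple of the free flow. So $\dot t=0$ for
$V=0$, a contradiction. We collect these facts as follows.

\medskip\noindent
{\bf Result 2.} {\it For every static potential, each orbit in $\Gamma_0$ meets each
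surface $T=t$ exactly once, and the Dirac brackets are (\ref{red}). Up to the
addition of a function of $K$, $T$ is the only time variable common to all static
potentials that is invariant under spatial translations and conjugate to $K$. No
time variable is common to the static potentials of two frames in relative motion.}

\section{Central potentials and harmonic oscillator}
Let $V=V(r)$. Then $\bx\wedge\bp$ is conserved and the motion is planar. With polar
angle $\phi$ and $p_r=\bx\cdot\bp/r$, eq.\ (\ref{eom}) gives $\dot r=S^2p_r$ and
$\dot\phi=NL/r^2$. We define $E$ as in \cite{Mi}, and rescale $L$ and $T$ by
constants of the motion,
\be
E=\frac{K}{\sqrt{1-\b K^2}},\qquad\ell=\frac{LE}{K},\qquad u=\frac{T}{1+\b E^2}.
\ee
Then $\dot u=S^2K$ by (\ref{Tdot}), and the constraint $K=h$ yields
\be\label{central}
\left(\frac{dr}{du}\right)^2=1-\frac{M^2}{E^2}-\frac{\ell^2}{E^2r^2},\qquad
\frac{d\phi}{du}=\frac{\ell}{Er^2}\left(1+\frac{\b rM}{1+\b M^2}\,\frac{dM}{dr}\right).
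\ee
The first equation does not contain $\b$. Therefore {\it in any central potential
the radial motion is that of special relativity in the same potential, with energy
$E$ and angular momentum $\ell$, and with all time intervals multiplied by
$1+\b E^2$}. The angle follows by a quadrature. This is a relativistic counterpart
of the reduction of \cite{IMM}.

For the oscillator $V=\kappa r^2/2$, the variable $w=r^2$ obeys\footnote{For $\b<0$
this potential is allowed only where $M<|\b|^{-1/2}$. The orbits stay in that
region, because $M\le E<|\b|^{-1/2}$.}
\be
E^2\left(\frac{dw}{du}\right)^2=4w\left[E^2-\left(m+\frac{\kappa w}{2}\right)^2\right]-4\ell^2
=\kappa^2(w_1-w)(w-w_2)(w-w_3),
\ee
with $w_1\ge w_2\ge0>w_3$. Its solution is
\be
w=w_1-(w_1-w_2)\sn^2(\omega u,q),\qquad\omega=\frac{\kappa\sqrt{w_1-w_3}}{2E},\qquad
q=\frac{w_1-w_2}{w_1-w_3},
\ee
where $q$ is the squared modulus. The radial period in the time $T$ is
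$2(1+\b E^2){\bf K}(q)/\omega$, with ${\bf K}$ the complete elliptic integral. The
second of eqs.\ (\ref{central}) becomes $d\phi/du=(\ell/E)\sum_v(w-v)^{-1}$, where
$v$ takes the three values $0$ and $2[-m\pm(-\b)^{-1/2}]/\kappa$. Hence, for
$\ell\ne0$,
\be
\phi=\frac{\ell}{E\omega}\sum_v\frac{1}{w_1-v}\;
\Pi\!\left(\frac{w_1-w_2}{w_1-v};\,\omega u\right),\qquad
\Pi(\gamma;z)=\int_0^z\frac{dz'}{1-\gamma\sn^2(z',q)}.
\ee

For $\ell=0$ one finds $\omega^2=\kappa/E$ and $q=(E-m)/2E$, and recovers the
solution of \cite{Mi}, whose auxiliary parameter turns out to be $u$. The time used
there is
\be
X^0=T-\b E^2\,r\,\frac{dr}{du},
\ee
and the last term is the reason why that solution could only be given in
parametric form. By (\ref{XP}), $X^0$ is a time variable only if $N$ does not
vanish, and this can fail for the oscillator itself. For $\ell=0$ one has
$N=1+\b m^2>0$ at the center and $N=1+\b E^2+2\b E(E-m)$ at the turning points.
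The latter is negative if $\b<0$ and $E$ is close to $|\b|^{-1/2}$. On such orbits
$X^0$ runs backwards during part of each period, while $T$ does not.

\section{Closed orbits}
We now pass to potentials that depend on both time and position, starting with
$d=1$. We shall first construct a closed curve in $\Gamma$, and then a potential for
which it is an orbit. A prime denotes the derivative with respect to the parameter
$\s$ of the curve.

Suppose that a smooth closed curve $(X(\s),P(\s))$ in $\Gamma$ satisfies
\be\label{hor}
X'=\alpha P,\qquad\alpha=1+\b D',
\ee
and that $x(\s)=X/S$ is an embedded circle. Put $d\s=S^2d\tau$ and $F=S^3P'$. From
$D'=\alpha P^2+X\cdot P'$ we get
$$\alpha=S^2(1+\b X\cdot P')=S^2+\b\,x\cdot F=N.$$
So the first two of eqs.\ (\ref{XP}) hold, and they are equivalent to (\ref{eom}).
In turn (\ref{eom}) implies $F\cdot\dot x=S^2\,p\cdot F=p\cdot\dot p$. This is the
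compatibility condition for a function $U(x)$ to have value $p^2/2$ and gradient
$F$ along the circle. Explicitly, if $(\s,z)$ are coordinates near the circle, which
is given by $z=0$, one can take
\be\label{U}
U=\tfrac12\,p^2(\s)+z\,F(\s)\cdot\frac{\partial x}{\partial z}(\s,0).
\ee
The curve is then an orbit of any potential for which $M^2/2$ agrees with $U$ to
first order on the circle.

To find such a curve we choose constants $a>1$ and $b_0,c,\Lambda>0$, and define
\begin{gather}
\alpha=1+a\cos\s,\qquad D=\frac{a}{\b}\sin\s,\qquad b=b_0e^{-c\alpha},\nonumber\\
\rho=\Lambda+\frac{\alpha^2}{\b},\qquad
J=\sqrt{\Lambda b^2+D^2+\frac{\alpha^2}{\b^2}},\qquad
\theta=\int_0^\s\frac{\alpha J}{\rho}\,d\s.\label{data}
\end{gather}
We assume $\b b^2<1$ for all $\s$, and $\Lambda$ so large that $\rho>0$. In terms of
the unit vectors $\hat s=(\sinh\theta,\cosh\theta)$ and
$\hat t=(\cosh\theta,\sinh\theta)$, the curve is
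\be\label{curve}
X=\sqrt\rho\;\hat s,\qquad P=\frac{J\,\hat t-D\,\hat s}{\sqrt\rho}.
\ee
Clearly $X\cdot P=D$ and $\alpha=1+\b D'$. Since $\rho'=-2\alpha D$, also
$X'=\alpha P$. Moreover $J>|D|$ and $1-\b P^2=\Lambda(1-\b b^2)/\rho>0$. So the
curve lies in $\Gamma$, and
\be\label{xcurve}
x=\sqrt{\Lambda(1-\b b^2)}\;\hat s.
\ee

The curve closes if $\theta(2\pi)=0$. For $\Lambda\to\infty$, locally uniformly in $c$,
\be
\sqrt\Lambda\;\theta(2\pi)\to b_0I(c),\qquad I(c)=\int_0^{2\pi}\alpha\,e^{-c\alpha}\,d\s.
\ee
The function $I$ is strictly decreasing and $I(0)=2\pi$. It tends to $-\infty$ for
$c\to\infty$, because $\alpha$ takes negative values. It has therefore a single zero
$c_a>0$, where it changes sign. Fix $b_0$ so that $\b b^2<1$ for $c=c_a$. By
continuity, for every large $\Lambda$ there is a value of $c$ with $\theta(2\pi)=0$,
and it can be chosen to tend to $c_a$. We make this choice.

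The closed curve (\ref{xcurve}) is embedded. In fact its radius
$\sqrt{\Lambda(1-\b b^2)}$ is a function of $\alpha$ with nonzero derivative. Two
values of $\s$ giving the same point have thus the same $\alpha$. They lie together
in one of the arcs $\alpha\ge0$ and $\alpha\le0$, on each of which $\theta$ is
strictly monotonic, and so they coincide. Also $x'\ne0$, because $\theta'$ vanishes
only at the zeros of $\alpha$, where $\alpha'\ne0$.

The potential can be made as weak as we like. For large $a$, expanding the
exponential gives $I(4/a^2)=-2\pi+O(1/a)$. Hence $c_a<4/a^2$, and $b=b_0+O(1/a)$
for $c=c_a$. We take $b_0=m/\sqrt{1+\b m^2}$, for which $\b b_0^2<1$. Since
$P\to(b,0)$ for $\Lambda\to\infty$, choosing first $a$ and then $\Lambda$ large makes
$p$ uniformly as close to $(m,0)$ as we wish. Let $\psi$ be a cutoff with values in
$[0,1]$, equal to 1 near the circle and supported in a thin tube around it. Then
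\be\label{V}
V=\psi\,\big(\sqrt{2U}-m\big)
\ee
is an allowed potential, which is arbitrarily small, has compact support and
vanishes near the origin.

The derivatives of $V$ are controlled by a scaling symmetry. If $(x(\tau),p(\tau))$
solves (\ref{eom}) for $V(x)$, then
\be\label{scale}
\big(\lambda x(\tau/\lambda),\,p(\tau/\lambda)\big)\quad\hbox{solves it for}\quad V(x/\lambda).
\ee
For large $\lambda$, any given number of derivatives of $V(x/\lambda)$ are
arbitrarily small, and its support lies outside any given bounded set.

\section{Generic potentials}
Let the metric be indefinite on $W$. After a Lorentz transformation $W$ is spanned
by the time axis and by at least one spatial axis, and $\cV(W)$ consists of
functions of the corresponding coordinates. The other components of $x$ and $p$ can
be consistently set to zero in (\ref{eom}). In looking for closed orbits we may
therefore assume that $W$ is the whole spacetime. The orbit of section 5 is still an
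orbit if we take $U$ independent of $x^2,\dots,x^d$, and let $\psi$ in (\ref{V}) cut
off these directions as well.

A closed orbit is called nondegenerate if its linearized return map in $\Sigma$ does
not have the eigenvalue 1. By the implicit function theorem such an orbit persists
under any change of $V$ that is small in the $C^2$ norm. We show that our orbit can
be made nondegenerate by changing the second derivatives of the potential, a
standard device in Hamiltonian dynamics \cite{Ro}.

Put $z_1=z$ and $z_j=x^j$ for $j\ge2$, and replace $U$ by
\be\label{pert}
U+\tfrac12\sum_{j=1}^d f_j(\tau)\,z_j^2,
\ee
where $\tau$ is used as a coordinate along the circle and the $f_j$ are smooth and
periodic. The orbit is unchanged. The linearized flow acts symplectically on the
tangent spaces of $\Sigma$ modulo the flow direction. The reflections
$(x^j,p^j)\to-(x^j,p^j)$, $j\ge2$, split these spaces into invariant symplectic
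planes $\cN_1,\dots,\cN_d$. Here $\cN_1$ consists of the variations of the
components 0 and 1, and $\cN_j$, $j\ge2$, of the variations of $x^j$ and $p^j$. We
need the return map of each plane to have trace different from 2.

Fix $j$. The form $dz_j$ is well defined on $\cN_j$, since $\dot z_j=0$ on the
orbit. It is not zero, since $x$ can be varied freely on $\Sigma$. The term $f_j$ in
(\ref{pert}) adds $-f_j\,dz_j(\cdot)\,H_j$ to the linearized equations, where $H_j$
is the Hamiltonian vector field of $z_j$. This affects only $\cN_j$, where it is
$f_j$ times a nonzero nilpotent operator with kernel $dz_j=0$. Let $Z(\tau)$ be that
operator, carried back to $\tau=0$ by the unperturbed linearized flow.

The kernel of $Z(\tau)$ is not constant. Choose $\tau_1$ with $N\ne0$, and consider
at $\tau_1$ the variation in $\cN_j$ with $\delta x=0$ and $\delta p=v\ne0$,
$v\cdot p=0$. It spans the kernel of $dz_j$. From (\ref{eom}),
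\be
\delta\dot x=Gv,\qquad\dot x=Gp,\qquad\hbox{where}\quad Gv=Nv-\b(v\cdot F)\,x.
\ee
Since $\det G=N^dS^2\ne0$, the vector $Gv$ is not parallel to $\dot x$. For $j=1$ it
lies in the plane of the circle, and for $j\ge2$ it equals $Nv$. In both cases
$dz_j(\delta\dot x)\ne0$. Hence $Z_1=Z(\tau_1)$ and $Z_2=Z(\tau_2)$ have different
kernels if $\tau_2$ is slightly larger than $\tau_1$.

Now concentrate $f_j$ in two narrow bumps at $\tau_1$ and $\tau_2$, with integrals
$\gamma_1$ and $\gamma_2$. If $A$ is the unperturbed return map, the perturbed one
tends to $A(1+\gamma_2Z_2)(1+\gamma_1Z_1)$ as the bumps shrink. In a basis formed by
the two kernels, the only nonzero entry of $Z_1$ is in position 12, and that of
$Z_2$ in position 21. Absorbing these entries in $\gamma_1$ and $\gamma_2$, the trace is
\be
{\rm tr}\,A+\gamma_1A_{21}+\gamma_2A_{12}+\gamma_1\gamma_2A_{22}.
\ee
It is not constant, because the second row of the invertible matrix $A$ does not
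vanish. So some smooth $f_j$ gives a trace different from 2.

The $f_j$ need not be small. The added terms vanish on the circle, so (\ref{V}) is
still small if the tube is thin, and the scaling (\ref{scale}) preserves
nondegeneracy. We have thus potentials $V_*$ of compact support with a nondegenerate
closed orbit, which are arbitrarily small in any $C^k$ norm and are supported
arbitrarily far from the origin.

Let now $V$ be any potential that tends to zero at infinity with its first $k$
derivatives, $k\ge2$. A wide cutoff approximates it in the $C^k$ norm by a potential
of compact support. Adding a small $V_*$ with disjoint support, we obtain a potential
close to $V$ with a nondegenerate closed orbit. All potentials near this one have a
closed orbit too. This proves the second half of the dichotomy.

\medskip\noindent
{\bf Result 3.} {\it Let the metric be indefinite on $W$, and let $k\ge2$. Consider
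the potentials in $\cV(W)$ that, as functions on $W$, tend to zero at infinity with
their first $k$ derivatives. Those having a closed orbit, and hence no time
variable, contain a subset that is open and dense in the uniform $C^k$ norm.}

\section{Threshold for closed orbits}
On the constraint surface $N$ is a function on spacetime,
\be
N=1+\b M^2+\b M\,x^\mu\partial_\mu M.
\ee
If $N>0$ everywhere, $X^0$ is a time variable by (\ref{XP}). If only $N\ge0$, there
are still no closed orbits. Indeed $X^0$ would be constant on such an orbit, so that
$N=0$ on it, and then $\b\dot D=-S^2$ would prevent $D$ from being periodic. We now
show that this bound cannot be lowered. It is enough to take $d=1$, since $N$ is
unchanged if we add coordinates on which $M$ does not depend.

Given $\delta>0$, take the curve of section 5 with $1<a<1+\delta/2$ and with $b_0$
small enough that $\b b^2<1$. On the curve $N=\alpha>-\delta/2$, and we must extend
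$M$ without spoiling this inequality. In the wedge $x^1>|x^0|$ we introduce
coordinates $(\xi,\zeta)$ and describe the potential by a function $g$, through
\be\label{g}
x=\sqrt\Lambda\,e^\xi\left(\sinh\frac{\zeta}{\sqrt\Lambda},\,\cosh\frac{\zeta}{\sqrt\Lambda}\right),
\qquad\sqrt{1+\b M^2}=e^{g-\xi}.
\ee
Since $x^\mu\partial_\mu=\partial_\xi$, we have $N=e^{2(g-\xi)}\partial_\xi g$.

The circle is given by $\xi=\frac12\ln(1-\b b^2)$ and $\zeta=\sqrt\Lambda\,\theta$.
For $\Lambda\to\infty$ it converges smoothly to the curve with $c=c_a$ and
$\zeta'=\alpha b$, which is embedded for the same reason as before. The value and
the gradient of $M$ prescribed on the circle are equivalent to
\be\label{jet}
g=\frac12\ln\frac{\rho}{\Lambda},\qquad\partial_\xi g=\frac{\alpha}{S^2},\qquad
\partial_\zeta g=\frac{1}{\sqrt\Lambda\,J}\left(\frac{\alpha'}{\b}-\frac{\rho\,\xi'}{S^2}\right).
\ee
The last formula follows from $g'=\xi'\partial_\xi g+\zeta'\partial_\zeta g$ where
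$\alpha\ne0$, and by continuity elsewhere. All these functions of $\s$ converge
smoothly for $\Lambda\to\infty$, and $g=O(1/\Lambda)$.

Let $z$ be the signed Euclidean distance from the circle in the $(\xi,\zeta)$ plane,
and let $\tilde g$ be the extension of (\ref{jet}) that is linear in $z$. In a tube
of width independent of $\Lambda$,
\be
|\tilde g|+\big|e^{-2\xi}\partial_\xi\tilde g-\alpha\big|\le C\,(|z|+1/\Lambda),
\ee
with $C$ independent of $\Lambda$. For any $\epsilon>0$ there is a cutoff $\psi(z)$
with values in $[0,1]$, equal to 1 near $z=0$, supported in $|z|<\epsilon$, and with
$|z\,d\psi/dz|\le\epsilon$. It suffices to take a slowly varying function of
$\ln|z|$. With $g=\psi\tilde g$ we find
\be
N=e^{2(g-\xi)}\left(\psi\,\partial_\xi\tilde g+\tilde g\,\frac{d\psi}{dz}\,\partial_\xi z\right)
=\psi\,\alpha+O(\epsilon)+O(1/\Lambda),
\ee
where only the constant in the last term depends on $\epsilon$. Taking first
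$\epsilon$ small and then $\Lambda$ large, we obtain $N>-\delta$ in the tube.
Outside the tube $g=0$ and $N=0$.

It remains to define $M$ for large $|\xi|$. For $g=0$ one has
$M^2=(e^{-2\xi}-1)/\b$, which equals $b^2/(1-\b b^2)>0$ on the limiting curve. Since
$g$ is small, $M^2$ is then positive for $\xi$ in a compact interval that contains
the range of the tube in its interior. In the exponent $g-\xi$ of (\ref{g}) we
replace $-\xi$ by a smooth function $s(\xi)$ with $-1\le ds/d\xi\le0$, equal to
$-\xi$ on the range of the tube and constant on each side of the interval. Where
this changes $M$, one has $N=e^{2s}(1+ds/d\xi)\ge0$. Now $M$ is constant near the
boundary of the wedge, and we extend it by that constant to the rest of spacetime.
We conclude as follows.

\medskip\noindent
{\bf Result 4.} {\it If $N>0$ everywhere, $\sqrt{1+\b p^2}\,x^0$ is a time variable,
and if $N\ge0$ there are no closed orbits. For every $\delta>0$ there is a potential
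with $N>-\delta$ everywhere that has a closed orbit, and hence no time variable.}

\section{Conclusions}
In special relativity any inertial time is a time variable for any scalar
potential. On Snyder spacetime the existence of time is governed by the directions
of the force. If they span a subspace on which the metric is semidefinite, time can
be defined without further knowledge of the potential. In the static case the
relativistic model then becomes a system on the nonrelativistic Snyder phase space,
with Hamiltonian (\ref{h}). Of the dependence on the dynamics found in \cite{Mi},
only the dependence on the rest frame survives. The factor $1+\b E^2$ obtained there
for the period of the oscillator holds for the radial motion in all central
potentials.

If the subspace is indefinite, a global time generically does not exist. By Result
4 a closed orbit must reach a point where $\b M\,x\cdot\partial M<-(1+\b M^2)$. For
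weak forces such points are very far from the origin, and the density in Result 3
relies on perturbations placed there. These statements concern the coupling of
\cite{Mi}, in which $V$ is a function of the Snyder coordinates. They show that for
time-dependent fields this coupling must be restricted, for instance to potentials
with $N>0$ or to the region covered by the point form.

We have not treated the quantum theory. For static potentials, however,
(\ref{split}) and (\ref{h}) reduce the one-particle problem to the choice of an
operator ordering for $h$ in the known representations of the nonrelativistic
algebra \cite{Mi1,LS}.

\end{document}
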